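\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bk}{\Bbbk}
\newcommand{\Xd}{\check{\mathbb{X}}}
\newcommand{\I}{\mathrm{I}}
\newcommand{\Iu}{\mathrm{I}_{\mathrm{u}}}
\newcommand{\sL}{\mathcal{L}}
\newcommand{\sA}{\mathcal{A}}
\newcommand{\sE}{\mathcal{E}}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\sG}{\mathcal{G}}
\newcommand{\sH}{\mathcal{H}}
\newcommand{\sK}{\mathcal{K}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\fO}{\mathfrak{O}}
\newcommand{\rO}{\mathrm{O}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\pD}{{}^{\mathrm{p}}\mathsf{D}}
\newcommand{\semi}{{\frac{\infty}{2}}}
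\newcommand{\quar}{{\frac{\infty}{4}}}
\newcommand{\ex}{\mathrm{ext}}
\newcommand{\af}{\mathrm{aff}}
\newcommand{\Shv}{\mathsf{Shv}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Av}{\mathrm{Av}}
\newcommand{\oblv}{\mathrm{oblv}}
\newcommand{\Ras}{\mathrm{Ras}}
\newcommand{\Fl}{\mathrm{Fl}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\tFl}{\widetilde{\Fl}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\tbox}{\mathbin{\widetilde{\boxtimes}}}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title[t-exactness by a dimension count]{t-exactness for parabolic semiinfinite sheaves by a dimension count}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Riche and Situ have shown that a natural functor from parabolic semiinfinite sheaves to semiinfinite sheaves on affine flag varieties is t-exact. We give a short direct proof of their theorem in its full generality. Right t-exactness comes from an elementary bound on the dimension of the intersection of a spherical orbit with a semiinfinite orbit, and left t-exactness comes from Artin's vanishing theorem.
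\end{abstract}

\maketitle

{\small{\setcounter{tocdepth}{1} \tableofcontents}}

\section{Introduction}

\subsection{Parabolic semiinfinite sheaves}
\label{ss:intro-setting}

Semiinfinite sheaves on affine Grassmannians were introduced by Gaitsgory~\cite{Ga}. The theory was extended to parabolic subgroups by Dhillon--Lysenko~\cite{DL}, and to affine flag varieties and modular coefficients by Achar--Dhillon--Riche~\cite{ADR}. Riche and Situ~\cite{RS} have recently combined these two extensions. Their principal new result compares the perverse t-structure attached to a parabolic subgroup with the one attached to a Borel subgroup. The purpose of this note is to give a simpler proof of that result.

Let $G$ be a connected reductive group over an algebraically closed field $\F$, and let $B=T \ltimes U$ be a Borel subgroup. We write $S \subset S_\af$ for the finite and affine simple reflections, $\sL G \supset \sL^+G$ for the loop and arc groups, and $\I \supset \Iu$ for the Iwahori subgroup and its pro-unipotent radical. A subset $J \subset S$ gives a parabolic subgroup $M_J \ltimes U_J$ of $G$, and we are concerned with the three groups
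\[
\I_J^\semi = \sL^+M_J \ltimes \sL U_J, \qquad
\I_J^\quar = (\I \cap \sL M_J) \ltimes \sL U_J, \qquad
\I^\semi = \sL^+T \ltimes \sL U .
\]
The coefficient field $\bk$ of our \'etale sheaves is a finite extension or an algebraic closure of $\F_l$ or $\mathbb{Q}_l$, for a prime $l$ invertible in $\F$. The symbol $X$ stands for one of the following:
\begin{enumerate}
\item[(a)] a partial affine flag variety $\Fl_K = \sL G/\I_K$, with $K \subset S_\af$ finitary;
\item[(b)] the enhanced affine flag variety $\tFl = \sL G/\Iu$;
\item[(c)] a Whittaker quotient $\sL G/(\Iu^A,\chi_A)$, with $A \subset S_\af$ finitary (here $\F$ has characteristic $p>0$, and $\bk$ contains a nontrivial $p$-th root of unity).
\end{enumerate}

\subsection{Statement}

Both $\Shv(\I_J^\quar \backslash X)$ and $\Shv(\I^\semi \backslash X)$ are identified with $\Shv(\I \backslash X)$ by Raskin equivalences. Let $\Ras^{\I_J^\quar \mid \I^\semi}$ be the resulting equivalence between them. Its definition is recalled in~\S\ref{ss:averaging}, and that of the perverse t-structures in~\S\ref{ss:t-structure}.

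\begin{thm}[{\cite[Theorem~6.1]{RS}}]
\label{thm:main}
For any $J \subset S$ and any $X$ as in \textup{(a)}, \textup{(b)} or \textup{(c)}, the functor
\[
\mathsf{F} : \Shv\bigl(\I_J^\semi \backslash X\bigr) \xrightarrow{\ \oblv\ } \Shv\bigl(\I_J^\quar \backslash X\bigr) \xrightarrow{\ \Ras^{\I_J^\quar \mid \I^\semi}\ } \Shv\bigl(\I^\semi \backslash X\bigr)
\]
is t-exact for the perverse t-structures.
\end{thm}

The proof in~\cite{RS}, which is the only earlier one we know of, starts from a description of the t-structure in terms of Wakimoto sheaves. It reduces to the case of positive characteristic, and then to the Iwahori--Whittaker case by means of a braid positivity criterion of Bezrukavnikov--Lin~\cite{BL}. That case is settled using the Iwahori--Whittaker model of the Satake category~\cite{BGMRR} and the Wakimoto filtration of central sheaves~\cite{AB}.

None of these tools is used here, and all the choices of $X$ are treated at once. The functor $\mathsf{F}$ is $!$-averaging along $\sL U$. By adjunction, its right t-exactness comes down to the inequality
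\begin{equation}
\label{eqn:intro-estimate}
2\dim(\rO \cap \fS) \leq \dim(\rO) + \delta(\fS).
\end{equation}
Here $\rO$ is an $\sL^+M_J$-orbit in a partial affine flag variety of $M_J$, and $\fS$ is a semiinfinite orbit in it, of relative dimension $\delta(\fS)$. On the affine Grassmannian, \eqref{eqn:intro-estimate} is the classical bound of Mirkovi\'c--Vilonen. The key remark is that it passes to the affine flag variety for a trivial reason. In each fiber of the projection one is intersecting two subvarieties, of dimensions $a$ and $b$ say, and $2\min(a,b) \leq a+b$.

\subsection{Relation to earlier work}

From~\cite{RS} we take only what is needed to state Theorem~\ref{thm:main}: the $\infty$-categories, their standard objects and t-structures, and the Raskin equivalences. Several of our arguments have well-known models.
\begin{itemize}
\item
The Grassmannian case of~\eqref{eqn:intro-estimate} is contained in~\cite[Theorem~3.2]{MV}. We include a proof, which is that of Mirkovi\'c--Vilonen with hyperplane sections replaced by affineness of semiinfinite orbits, as in~\cite[\S VI.3]{FS}. The deduction in~\S\ref{ss:right} is modelled on their treatment of weight functors.
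\item
Zhou~\cite[\S 6]{Zh} has used the projection to the affine Grassmannian to bound intersections of Iwahori orbits with semiinfinite orbits.
\item
Applying Artin's theorem to a convolution map, as in~\S\ref{ss:left}, is the standard way to prove that Wakimoto sheaves are perverse; see~\cite{AB}, where these sheaves are credited to Mirkovi\'c.
\item
Restriction to orbits of $\sL M_J$ is used in~\cite{DL} and in~\cite[\S 5.6.2]{RS}, and Lemma~\ref{lem:F-Av} is a form of~\cite[Remark~4.2(4)]{RS}.
\end{itemize}

\subsection{Contents}

In Section~\ref{sec:orbits} we prove~\eqref{eqn:intro-estimate}. In Section~\ref{sec:sheaves} we express the t-structures in terms of costalks, and $\mathsf{F}$ as an averaging functor. Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof}.

\section{Orbits in affine flag varieties}
\label{sec:orbits}

\subsection{Notation}
\label{ss:notation}

We follow the conventions of~\cite[\S 2]{RS}. Thus $\Phi \supset \Phi^+$ are the roots of $G$ and of $B$, and $\Phi_J \supset \Phi_J^+$ are those of $M_J$ and of $B \cap M_J$. The half-sums of positive roots are $\rho$ and $\rho_J$. The extended affine Weyl group is $W_\ex = W \ltimes \Xd$, with length function $\ell$ and translations $t_\lambda$. An element $x \in W_\ex$ has a lift $\dot{x} \in \sL G$, the lift of $t_\lambda$ being $z^\lambda$. A finitary subset $K$ generates a subgroup $W_K$, with longest element $w_K$. The affine root subgroups are denoted $U_{\alpha+n\hbar}$, for $\alpha \in \Phi$ and $n \in \Z$. All ind-schemes are given their reduced structure.

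Fix a finitary subset $K \subset S_\af$. The $T$-fixed points of $\Fl_K$ are the points $\xi_x = \dot{x}\I_K$ with $x \in W_\ex$. For $\alpha \in \Phi$, let $k_\alpha(x)$ be the smallest integer $n$ such that $U_{\alpha+n\hbar}$ fixes $\xi_x$. Then
\begin{equation}
\label{eqn:k-action}
k_\alpha(t_\lambda w x) = k_{w^{-1}(\alpha)}(x) + \langle \lambda,\alpha \rangle
\qquad (\lambda \in \Xd,\ w \in W).
\end{equation}

We will use the following standard description of stabilizers. For each of the subgroups $H \subset \sL G$ that occur below, the stabilizer of $\xi_x$ in $H$ is topologically generated by $H \cap \sL^+T$ and the affine root subgroups of $H$ that fix $\xi_x$. In particular it is connected. If $H$ is a group scheme, then $\dim(H \cdot \xi_x)$ is the number of affine root subgroups of $H$ that move $\xi_x$; we call this \emph{counting roots}.

\subsection{Relative dimensions}

For any $J \subset S$ and $x \in W_\ex$ we set
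\[
c_J(x) = \sum_{\alpha \in \Phi^+ \smallsetminus \Phi_J} k_\alpha(x),
\qquad
d_J(x) = c_J(x) + \sum_{\alpha \in \Phi_J} \max\bigl(k_\alpha(x),0\bigr).
\]
By~\eqref{eqn:k-action}, $d_J(x)$ depends only on $W_J x W_K$. These double cosets parametrize the $\I_J^\semi$-orbits in $\Fl_K$, so we may regard $d_J$ as a function on $\Fl_K$ which is constant along these orbits.

The next lemma only serves to match $d_J$ with the normalization in~\cite[\S 3.2]{RS}. The quarterinfinite length used there is $\ell^J(y) = \ell(t_\eta y) - \langle \eta, 2\rho \rangle$, where $\eta \in \Xd$ is orthogonal to $\Phi_J$ and $\langle \eta,\alpha \rangle \gg 0$ for all $\alpha \in \Phi^+ \smallsetminus \Phi_J$.

\begin{lem}
\label{lem:normalization}
If $x$ minimizes $\ell$ on $W_J x$ and $\ell^J$ on $xW_K$, then
\[
d_J(x) = \ell^J(x) + \ell(w_J w_{J \cap xKx^{-1}}).
\]
\end{lem}

\begin{proof}
Take $\eta$ as above. Since $t_\eta$ fixes the roots in $\Phi_J$ and commutes with $W_J$, the element $t_\eta x$ has minimal length in $W_J t_\eta x W_K$. By the Bruhat decomposition, the orbit of $\xi_{t_\eta x}$ under the parahoric subgroup $\I_J$ has dimension $\ell(t_\eta x) + \ell(w_J w_{J \cap xKx^{-1}})$. Counting roots with the help of~\eqref{eqn:k-action}, we find that the same dimension is $d_J(x) + \langle \eta,2\rho \rangle$.
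\end{proof}

\subsection{A dimension estimate}
\label{ss:estimate}

From now on $J$ is fixed, and we write $M=M_J$ and $N = U \cap M$. Let $\Gr_M$ and $\Fl_M$ be the affine Grassmannian and the affine flag variety of $M$. Let $\theta$ be the sum of the positive coroots of $M$, and set
\[
N_n = z^{-n\theta} (\sL^+ N) z^{n\theta}, \qquad m_n = \dim(N_n/N_0) = n \langle \theta, 2\rho_J \rangle \qquad (n \geq 0).
\]
The groups $N_n$ are pro-unipotent and exhaust $\sL N$.

Let $Q$ be a parahoric subgroup of $\sL M$, and let $\fS$ be an $\sL N$-orbit in $\sL M/Q$. It contains a unique $T$-fixed point, which is the limit of $\theta(t) \cdot \xi$ as $t \to 0$ for every $\xi \in \fS$. Hence a subvariety of finite type meets only finitely many $\sL N$-orbits. We define
\begin{equation}
\label{eqn:delta}
\delta(\fS) = \dim(N_n \cdot \xi) - m_n \qquad (\xi \in \fS, \ n \gg 0).
\end{equation}
For large $n$ the orbit $N_n \cdot \xi$ contains the fixed point. Counting roots therefore shows that $\delta(\fS)$ is well defined and equal to $\sum_{\alpha \in \Phi_J^+} k_\alpha$, where the integers $k_\alpha$ are attached to the fixed point as in~\S\ref{ss:notation}.

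\begin{prop}
\label{prop:estimate}
If an $\sL^+M$-orbit $\rO$ and an $\sL N$-orbit $\fS$ in $\sL M/Q$ meet, then
\[
2\dim(\rO \cap \fS) \leq \dim(\rO) + \delta(\fS).
\]
\end{prop}

\begin{proof}
The statement only depends on the conjugacy class of $Q$, so we can assume that $Q$ contains $\I \cap \sL M$. We will pass from $\Gr_M$ to $\Fl_M$, and then to $\sL M/Q$.

\textit{Step 1: the case of $\Gr_M$.}
Here $\rO$ is the orbit of $z^\lambda$ for an $M$-dominant coweight $\lambda$, and $\fS$ is the orbit $\fS_\mu$ of some $z^\mu$. We have $\dim(\rO) = \langle \lambda,2\rho_J \rangle$ and $\delta(\fS_\mu) = \langle \mu,2\rho_J \rangle$. Recall that $\fS_\mu \simeq \sL N/\sL^+N$ is ind-affine, and that its boundary is contained in the union of the $\fS_\nu$ with $\nu<\mu$ in the dominance order of $M$; see~\cite[\S 3]{MV}. It suffices to show that every irreducible closed subvariety $C \subset \overline{\rO}$ whose generic point lies in $\fS_\mu$ satisfies
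\[
\dim(C) \leq \langle \mu - w_J(\lambda), \rho_J \rangle = \langle \lambda + \mu, \rho_J \rangle .
\]

We argue by induction on $\dim(C)$, for all $\mu$ at once. Since $\fS_\mu$ meets $\overline{\rO}$, its fixed point $z^\mu$ lies in $\overline{\rO}$. Hence $\mu \geq w_J(\lambda)$, which settles the case $\dim(C)=0$. If $\dim(C)>0$, then $C \cap \fS_\mu$ is a dense affine open subset of the projective variety $C$, so its complement is nonempty and of pure codimension one~\cite[Corollaire~21.12.7]{EGA}. A component $C'$ of this complement has its generic point in some $\fS_\nu$ with $\nu<\mu$. Therefore
\[
\dim(C) = \dim(C')+1 \leq \langle \nu - w_J(\lambda), \rho_J \rangle + 1 \leq \langle \mu - w_J(\lambda), \rho_J \rangle .
\]

\textit{Step 2: the case of $\Fl_M$.}
Let $\rO'$ and $\fS'$ be orbits of $\sL^+M$ and $\sL N$ in $\Fl_M$, and let $\rO$ and $\fS$ be their images under the projection $f : \Fl_M \to \sL M/Q$. If $a$ and $b$ are the dimensions of the fibers of $\rO' \to \rO$ and $\fS' \to \fS$, then
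\begin{equation}
\label{eqn:additivity}
\dim(\rO') = \dim(\rO)+a, \qquad \delta(\fS') = \delta(\fS)+b.
\end{equation}
The second equality follows from~\eqref{eqn:delta}, because the stabilizer in $\sL N$ of a point of $\fS$ is contained in $N_n$ for $n \gg 0$.

Now take $Q=\sL^+M$. The fibers of $\rO' \cap \fS' \to \rO \cap \fS$ have dimension at most $\min(a,b)$. So, if $\rO'$ meets $\fS'$, Step~1 and~\eqref{eqn:additivity} give
\[
2\dim(\rO' \cap \fS') \leq 2\dim(\rO \cap \fS) + a + b \leq \dim(\rO') + \delta(\fS').
\]

\textit{Step 3: the general case.}
Let $e$ be the dimension of the fibers of $f : \Fl_M \to \sL M/Q$. The variety $f^{-1}(\rO \cap \fS)$ is a finite union of intersections $\rO' \cap \fS'$, with $\rO'$ lying over $\rO$ and $\fS'$ over $\fS$. One of them has dimension $\dim(\rO \cap \fS)+e$. For this one, Step~2 and~\eqref{eqn:additivity} give
\[
2\dim(\rO \cap \fS) + 2e \leq \dim(\rO') + \delta(\fS') \leq \dim(\rO) + \delta(\fS) + 2e. \qedhere
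\]
\end{proof}

\subsection{Orbits of the loop group of the Levi subgroup}

Let $\sL M^\circ$ be the neutral component of $\sL M$; it contains $\sL^+M$ and $\sL N$. For $x \in W_\ex$ we set
\[
Y_x = \sL M^\circ \cdot \xi_x \subset \Fl_K.
\]
The stabilizer $Q$ of $\xi_x$ in $\sL M$ is a parahoric subgroup of $\sL M$. So $Y_x$ is a connected component of $\sL M/Q$, embedded as a closed sub-ind-scheme of $\Fl_K$, and~\S\ref{ss:estimate} applies to it.

\begin{lem}
\label{lem:Levi}
For any $\xi \in Y_x$ we have
\[
d_J(\xi) = c_J(x) + \dim(\sL^+M \cdot \xi), \qquad d_\varnothing(\xi) = c_J(x) + \delta(\sL N \cdot \xi).
\]
\end{lem}

\begin{proof}
Moving $\xi$ by $\sL^+M$ for the first formula, and by $\sL N$ for the second, we can assume that it is fixed by $T$. Then $\xi=\xi_{yx}$ for some $y \in W_J \ltimes \Z\check{\Phi}_J$. Counting roots gives both formulas with $c_J(yx)$ in place of $c_J(x)$. Finally $c_J(yx)=c_J(x)$ by~\eqref{eqn:k-action}, since $W_J$ permutes $\Phi^+ \smallsetminus \Phi_J$ and the sum of these roots is orthogonal to $\check{\Phi}_J$.
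\end{proof}

\section{Semiinfinite sheaves}
\label{sec:sheaves}

\subsection{Setting}
\label{ss:setting}

We use the sheaf theory of~\cite[\S 2]{ADR}. In particular, forgetful functors are $!$-pullbacks, and all our functors commute with colimits.

The three cases of~\S\ref{ss:intro-setting} have a common description. In each of them we have an ind-scheme $\bX$ with a left action of $\sL G$ and a commuting action of a connected unipotent group $E$, a multiplicative rank-one local system $\chi$ on $E$, and a smooth $\sL G$-equivariant and $E$-invariant map $\pi : \bX \to \Fl_K$.
\begin{itemize}
\item In case (a), $\bX=\Fl_K$, $E$ is trivial, and $\pi$ is the identity.
\item In case (b), $\bX=\tFl$, $E$ is trivial, $K=\varnothing$, and $\pi$ is the projection.
\item In case (c), recall that $\Iu^A = \dot{w}_A \Iu \dot{w}_A^{-1}$. We take $\bX = \sL G/(\Iu \cap \Iu^A)$ and $E = \Iu^A/(\Iu \cap \Iu^A)$, with $\chi$ the Artin--Schreier local system induced by $\chi_A$. Here $K=\varnothing$, and $\pi$ is induced by $g \mapsto g\dot{w}_A \I$.
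\end{itemize}
For $H \subset \sL G$, the $\infty$-category $\Shv(H \backslash X)$ is the full subcategory of $(E,\chi)$-equivariant objects in $\Shv(H \backslash \bX)$. This condition is preserved by all the functors built from the left action of $\sL G$.

Let $r$ be the relative dimension of $\pi$. For $Z \subset \Fl_K$ we write $\widetilde{Z}=\pi^{-1}(Z)$, and we regard $d_J$ as a function on $\bX$. The group $T \times E$ is transitive on each fiber $\pi^{-1}(\xi_x)$. So if $H$ contains $T$, the preimage of $H \cdot \xi_x$ is a single $(H \times E)$-orbit.

We write $\sF|^!_Z$ for the $!$-restriction of $\sF$ to $Z$, and $i_\zeta^! \sF$ for its costalk at a point $\zeta$. On a variety, $\D^{\geq m}$ and $\pD^{\geq m}$ refer to the ordinary and the middle perverse t-structures; both are stable under filtered colimits. These conditions are tested after forgetting equivariance and, on an ind-scheme of ind-finite type, after $!$-restriction to closed subvarieties. We need three standard facts.
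\begin{enumerate}
\item[(S1)]
Given a finite stratification of a variety, a complex lies in $\D^{\geq m}$, resp.~$\pD^{\geq m}$, if and only if its $!$-restrictions to all the strata do.
\item[(S2)]
Let $\sF \in \Shv(H \backslash X)$, let $Z$ be a smooth connected subvariety of dimension $e$ of an $(H \times E)$-orbit, and let $\zeta \in Z$. By equivariance, $\sF|^!_Z$ is isomorphic to $\omega_Z \otimes i_\zeta^!\sF$ locally in the smooth topology. Hence
\[
i_\zeta^! \sF \in \D^{\geq m} \quad \Leftrightarrow \quad \sF|^!_Z \in \D^{\geq m-2e} \quad \Leftrightarrow \quad \sF|^!_Z \in \pD^{\geq m-e}.
\]
\item[(S3)]
If $f$ is an affine morphism, then $f_!$ preserves $\pD^{\geq m}$. This is Artin's theorem~\cite[Corollaire~4.1.2]{BBDG}.
\end{enumerate}

\subsection{Perverse t-structure}
\label{ss:t-structure}

Let $\fO \subset \Fl_K$ be an $\I_J^\semi$-orbit. Its \emph{standard object} is the $!$-extension to $\bX$ of the equivariant complex on $\widetilde{\fO}$ whose costalks are $\bk[-d_J(\fO)]$. In cases (a) and (b) this complex is $\omega_{\widetilde{\fO}}[-d_J(\fO)]$. In case (c) it exists when $\chi$ is trivial on the stabilizers; the remaining orbits carry no nonzero equivariant complex, and have no standard object. By Lemma~\ref{lem:normalization}, these are the objects used in~\cite[\S 5.1]{RS} to define the perverse t-structure: $\Shv(\I_J^\semi \backslash X)^{\leq 0}$ is generated by them under colimits and extensions. All of this, and the next lemma, applies also to $\I^\semi = \I^\semi_\varnothing$.

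\begin{lem}
\label{lem:costalks}
An object $\sF$ of $\Shv(\I_J^\semi \backslash X)$ lies in $\Shv(\I_J^\semi \backslash X)^{\geq m}$ if and only if $i_\zeta^! \sF \in \D^{\geq m+d_J(\zeta)}$ for all $\zeta \in \bX$.
\end{lem}

\begin{proof}
Let $\Delta$ be the standard object of an orbit, and $\zeta$ a point of this orbit. The stabilizer of $\zeta$ in $\I_J^\semi \times E$ is connected; let $H$ be its reductive quotient. Then $C=i_\zeta^!\sF$ is an object of $\Shv(H \backslash \pt)$, and by adjunction
\[
R\Hom(\Delta,\sF) \simeq R\Hom_{H \backslash \pt}(\omega, C)[d_J(\zeta)].
\]
So we must see that $C \in \D^{\geq n}$ if and only if $R\Hom_{H \backslash \pt}(\omega,C) \in \D^{\geq n}$. The ``only if'' part is clear. For the converse, let $\sigma : \pt \to H \backslash \pt$ be the quotient map. The underlying complex of $C$ is $R\Hom_{H \backslash \pt}(\sigma_!\bk,C)$. Since $H$ is connected and $\sigma^!\sigma_!\bk$ is its homology, $\sigma_!\bk$ is a finite extension of objects $\omega[i]$ with $i \geq 0$. The claim follows.
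\end{proof}

\subsection{Averaging functors}
\label{ss:averaging}

We recall the usual formalism of unipotent averaging; see~\cite[\S 1]{Ga} or~\cite[\S 2]{ADR}. Let $V \subset \sL G$ be an increasing union of pro-unipotent subgroup schemes $V_i$, all normalized by a group scheme $R$. Then $\Shv(R \ltimes V \backslash X)$ is a full subcategory of $\Shv(R \backslash X)$. The inclusion has a left adjoint $\Av_!^V = \colim_i \Av_!^{V_i}$, which commutes with forgetting $R$-equivariance. If $\sF$ is $V_0$-equivariant and $V_i/V_0$ is finite-dimensional, then $\Av_!^{V_i}(\sF)$ is the $!$-pushforward of $\omega_{V_i/V_0} \tbox \sF$ along the action map $V_i \times^{V_0} \bX \to \bX$. Forgetful functors will be omitted from now on.

The Raskin equivalences of~\cite[\S 4.1]{RS}, taken in the direction starting from Iwahori-equivariant sheaves, are the functors
\[
\Av_!^{\sL U_J} : \Shv(\I \backslash X) \xrightarrow{\sim} \Shv\bigl(\I_J^\quar \backslash X\bigr),
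\qquad
\Av_!^{\sL U} : \Shv(\I \backslash X) \xrightarrow{\sim} \Shv\bigl(\I^\semi \backslash X\bigr),
\]
with $R=\I \cap \sL M$ and $R=\sL^+T$ respectively. By definition, $\Ras^{\I_J^\quar \mid \I^\semi}$ is the inverse of the first followed by the second. Since $\sL U_J \subset \sL U$, composing left adjoints gives
\begin{equation}
\label{eqn:Av-Av}
\Av_!^{\sL U} \circ \Av_!^{\sL U_J} \simeq \Av_!^{\sL U} \qquad \text{on } \Shv(\sL^+T \backslash X).
\end{equation}

\begin{lem}
\label{lem:F-Av}
For any $\sF \in \Shv(\I_J^\semi \backslash X)$ we have $\mathsf{F}(\sF) \simeq \Av_!^{\sL U}(\sF)$.
\end{lem}

\begin{proof}
Write $\sF \simeq \Av_!^{\sL U_J}(\sA)$ in $\Shv(\I_J^\quar \backslash X)$, with $\sA \in \Shv(\I \backslash X)$. Then $\mathsf{F}(\sF) \simeq \Av_!^{\sL U}(\sA)$ by definition, and this is $\Av_!^{\sL U}(\sF)$ by~\eqref{eqn:Av-Av}.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}
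\label{sec:proof}

\subsection{Right t-exactness}
\label{ss:right}

Let $\Delta$ be the standard object of an orbit $\fO = \I_J^\semi \cdot \xi_x$, and let $\sG \in \Shv(\I^\semi \backslash X)^{\geq 1}$. Since $\mathsf{F}$ commutes with colimits, it suffices to prove that $\Hom(\mathsf{F}(\Delta),\sG)=0$.

Set $c=c_J(x)$ and $\rO = \sL^+M \cdot \xi_x \subset Y_x$. Let $j : \widetilde{\rO} \to \bX$ be the embedding, and let $\sE = j^!\Delta$. By Lemma~\ref{lem:Levi} the costalks of $\sE$ are $\bk[-c-\dim(\rO)]$. As $\widetilde{\rO}$ is smooth of dimension $\dim(\rO)+r$, the complex $\sE$ is a local system placed in ordinary degree
\[
s := c - \dim(\rO) - 2r.
\]

The stabilizer of $\xi_x$ in $\I_J^\semi$ is the semidirect product of its stabilizers in $\sL^+M$ and in $\sL U_J$, and the latter is pro-unipotent. So $!$-pullback along $\sL^+M \backslash \widetilde{\rO} \to \I_J^\semi \backslash \widetilde{\fO}$ is fully faithful. It follows that $\Hom(\Delta,\sH) \simeq \Hom_{\sL^+M \backslash \widetilde{\rO}}(\sE,j^!\sH)$ for every $\sH \in \Shv(\I_J^\semi \backslash X)$, which means that $\Delta \simeq \Av_!^{\sL U_J}(j_!\sE)$. By Lemma~\ref{lem:F-Av} and~\eqref{eqn:Av-Av} we get $\mathsf{F}(\Delta) \simeq \Av_!^{\sL U}(j_!\sE)$, hence
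\begin{equation}
\label{eqn:Hom}
\Hom(\mathsf{F}(\Delta),\sG) \simeq \Hom_{\sL^+T \backslash \widetilde{\rO}}(\sE, j^!\sG).
\end{equation}

Choose a finite stratification of $\widetilde{\rO}$ by smooth connected subvarieties $Z$, each lying over a single $\sL N$-orbit $\fS \subset Y_x$. By Lemmas~\ref{lem:costalks} and~\ref{lem:Levi}, the costalks of $\sG$ along $Z$ lie in degrees $\geq 1+c+\delta(\fS)$. By Proposition~\ref{prop:estimate} we have $2\dim(Z) \leq \dim(\rO)+\delta(\fS)+2r$. So by (S2) the complex $\sG|^!_Z$ lies in ordinary degrees at least
\[
1+c+\delta(\fS)-2\dim(Z) \geq s+1.
\]
By (S1) we deduce that $j^!\sG \in \D^{\geq s+1}$. Since $\sE$ is in degree $s$, the space~\eqref{eqn:Hom} vanishes, as required.

\subsection{Left t-exactness}
\label{ss:left}

Let $\sF \in \Shv(\I_J^\semi \backslash X)^{\geq 0}$, let $x \in W_\ex$, and let $\zeta \in \pi^{-1}(\xi_x)$. Every $(\I^\semi \times E)$-orbit contains such a point, so by Lemma~\ref{lem:costalks} it suffices to prove that $i_\zeta^!\mathsf{F}(\sF) \in \D^{\geq d_\varnothing(x)}$.

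Set $\sF_n = \Av_!^{N_n}(\sF)$. Since $N_n$ normalizes $\sL U_J$, this object is still $\sL U_J$-equivariant. As $\sL U$ is the union of the groups $N_n \ltimes \sL U_J$, Lemma~\ref{lem:F-Av} gives $\mathsf{F}(\sF) \simeq \colim_n \sF_n$. We are thus reduced to proving that
\begin{equation}
\label{eqn:goal}
i_\zeta^! \sF_n \in \D^{\geq d_\varnothing(x)} \qquad \text{for } n \gg 0.
\end{equation}

Set $c=c_J(x)$ and $Y=\pi^{-1}(Y_x)$. We first claim that
\begin{equation}
\label{eqn:restriction}
\sF_n|^!_Y \simeq \Av_!^{N_n}(\sF|^!_Y).
\end{equation}
Indeed, $N_n/N_0$ is the $N_n$-orbit of the base point of $\Gr_M$. Let $\sK_n$ be the $!$-extension of its dualizing complex to the neutral component of $\Gr_M$. Since $\sF$ is $\sL^+M$-equivariant, we have $\sF_n \simeq a_!(\sK_n \tbox \sF)$, where
\[
a : \sL M^\circ \times^{\sL^+M} \bX \to \bX
\]
is the action map. This map is ind-proper, so $a_!=a_*$. Moreover $a^{-1}(Y) = \sL M^\circ \times^{\sL^+M} Y$, because $Y$ is stable under $\sL M^\circ$. As $!$-restriction commutes with $*$-pushforward and with exterior products, we obtain $\sF_n|^!_Y \simeq a_!(\sK_n \tbox \sF|^!_Y)$, which is~\eqref{eqn:restriction}.

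Now let $\rO$ be any $\sL^+M$-orbit in $Y_x$. By Lemmas~\ref{lem:costalks} and~\ref{lem:Levi}, the costalks of $\sF$ along $\widetilde{\rO}$ lie in degrees $\geq c+\dim(\rO)$, while $\dim(\widetilde{\rO})=\dim(\rO)+r$. So (S1) and (S2) give $\sF|^!_Y \in \pD^{\geq c-r}$, and therefore
\[
\omega_{N_n/N_0} \tbox \sF|^!_Y \in \pD^{\geq c-r-m_n}.
\]
The action map $N_n \times^{N_0} Y \to Y$ is affine, since it is isomorphic to the projection $(N_n/N_0) \times Y \to Y$ and $N_n/N_0$ is an affine space. By (S3) and~\eqref{eqn:restriction} we conclude that
\[
\sF_n|^!_Y \in \pD^{\geq c-r-m_n}.
\]

Finally, $\sF_n$ is $(\sL^+T \ltimes N_n)$-equivariant, and $Z=\pi^{-1}(N_n \cdot \xi_x) \subset Y$ is a single orbit of $(\sL^+T \ltimes N_n) \times E$. By~\eqref{eqn:delta}, for $n \gg 0$ it has dimension $r+m_n+\delta(\sL N \cdot \xi_x)$. Hence, by (S1) and (S2), the costalk $i_\zeta^!\sF_n$ lies in degrees at least
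\[
(c-r-m_n) + \dim(Z) = c+\delta(\sL N \cdot \xi_x),
\]
and this number is $d_\varnothing(x)$ by Lemma~\ref{lem:Levi}. This proves~\eqref{eqn:goal}, and completes the proof of Theorem~\ref{thm:main}. \qed

\end{document}
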